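\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The $\ell^\infty \to \ell^\infty$ norm of random products: a short proof]{A short proof of the $\ell^\infty \to \ell^\infty$ norm asymptotics for products of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

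\begin{abstract}
Mourrat proved that a product of $p \ge 2$ independent $n$-by-$n$ matrices with i.i.d.\ centered entries of unit variance has $\ell^\infty \to \ell^\infty$ norm asymptotic to $n^{\frac{p+1}{2}}\sqrt{2/\pi}$, given a finite moment of order greater than four. We give a short proof of this theorem, including its rectangular version. The proof uses only elementary inequalities and Lindeberg's central limit theorem, and it shows that a finite fourth moment is enough.
\end{abstract}

\maketitle

\section{Introduction and main result}

The purpose of this note is to give an elementary proof of the main theorem of Mourrat \cite[Theorem~1.4]{mourrat}, which determines to first order the $\ell^\infty \to \ell^\infty$ norm of a product of large independent matrices with independent and identically distributed (i.i.d.)\ centered entries.

Such a product is a linear neural network at initialization, and its operator norm is the Lipschitz constant of the network. This motivated the question in \cite{mourrat}; see \cite{dirksen} for estimates on random ReLU networks. For a single matrix with i.i.d.\ entries, two-sided bounds on $\ell^\rho \to \ell^q$ norms are given in \cite{latala}, and exact leading constants for a wide range of exponents are found in \cite{chen-sen}. For products, we know of no proof of Mourrat's theorem other than the original one.

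We now state the result. Vectors are written as rows, $(e_i)$ is the canonical basis, and $|\cdot|_1$, $|\cdot|_2$, $|\cdot|_\infty$ are the $\ell^1$, $\ell^2$, $\ell^\infty$ norms. A \emph{unit vector} is a vector $u$ with $|u|_2 = 1$. The norm under study is the largest $\ell^1$ norm of a row,
\begin{equation}
\label{e.norm}
\|A\|_{\ell^\infty \to \ell^\infty} = \max_i |e_i A|_1 .
\end{equation}

\begin{theorem}[centered entries]
\label{t.main}
Let $p \ge 2$, and let $\xi^{(1)}, \ldots, \xi^{(p)}$ be centered random variables with unit variance, the first $p-1$ of which have a finite fourth moment. Let $A^{(1)}, \ldots, A^{(p)}$ be independent matrices, where $A^{(q)} \in \R^{n_{q-1} \times n_q}$ has i.i.d.\ entries distributed as $\xi^{(q)}$. Set
\begin{equation*}
P := A^{(1)} \cdots A^{(p)} \qquad \text{and} \qquad N := \min(n_1, \ldots, n_p).
\end{equation*}
For every $C < +\infty$, we have, uniformly over dimensions with $n_0 \le CN$,
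\begin{equation*}
\frac{\|P\|_{\ell^\infty \to \ell^\infty}}{n_p \sqrt{n_1 \cdots n_{p-1}}} \xrightarrow[N \to \infty]{\text{(prob.)}} \sqrt{\frac 2 \pi}.
\end{equation*}
\end{theorem}

\begin{remark}
Theorem~\ref{t.main} contains \cite[Theorem~1.4]{mourrat}. There, all dimensions are comparable, and moments of order $4\alpha$ for the first $p-1$ factors and $2\alpha$ for the last one are assumed, for some $\alpha > 1$. Our hypothesis is the endpoint $\alpha = 1$. By \cite[Proposition~3.8]{mourrat}, already for $p = 2$ the fourth moment of $\xi^{(1)}$ cannot be replaced by a moment of lower order. The companion results of \cite{mourrat} on non-centered entries are not considered here.
\end{remark}

We keep the outer scheme of \cite{mourrat}: a union bound over the rows, and a Gaussian approximation conditional on the first $p-1$ factors. In \cite[Section~3]{mourrat}, this scheme is carried out with six auxiliary results. They are a Wasserstein bound proved by Stein's method, two concentration estimates based on the Efron--Stein inequality for higher moments, and three estimates on the entries of the product, each proved by induction on $p$ with Rosenthal's inequality.

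Three observations let us do without them. First, if a row is normalized after each multiplication, then we need only understand $uA$ for one matrix $A$ and one deterministic unit vector $u$, and no moment of a matrix product has to be estimated. Second, the coordinates of $uA$ are i.i.d., so the only concentration needed is a law of large numbers. Chebyshev's inequality gives it with failure probability $O(1/n)$, and a truncation improves this to the $o(1/n)$ that the union bound requires. Third, the central limit theorem serves only to evaluate a deterministic expectation, so no rate is needed.

These devices are classical. Normalizing a vector along a matrix product is standard in the theory of Lyapunov exponents; see \cite{cohen-newman}, and also \cite{hanin-nica} for the Euclidean norm of the image of a fixed vector under a product of large matrices. The truncation in Lemma~\ref{l.ui} is the usual argument for convergence of moments in the central limit theorem, see for instance \cite[Section~7.5]{gut}. For a single law, the rate in \eqref{e.lln} is contained in \cite{baum-katz}. We prove the versions that we use.

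The note is organized as follows. Section~\ref{s.one} describes the image of a fixed unit vector under one random matrix. Section~\ref{s.product} deduces Theorem~\ref{t.main}.

\section{The case of one matrix and one vector}
\label{s.one}

In this section we estimate the $\ell^1$, $\ell^2$ and $\ell^\infty$ norms of $uA$. All three estimates rest on one lemma about weighted sums.

We write $\|X\|_r := \E[|X|^r]^{1/r}$. A family $\mathcal X$ of random variables is called \emph{$r$-uniformly integrable} if $\sup_{X \in \mathcal X} \|X \1_{\{|X| > t\}}\|_r \to 0$ as $t \to \infty$. For such a family,
\begin{equation}
\label{e.markov}
\sup_{X \in \mathcal X} \P[|X| > t] \le t^{-r} \sup_{X \in \mathcal X} \|X \1_{\{|X| > t\}}\|_r^r = o(t^{-r}) \qquad (t \to \infty).
\end{equation}
Given a unit vector $u$ and independent copies $X_1, X_2, \ldots$ of an integrable random variable $X$, we set
\begin{equation*}
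S_u(X) := \sum_j u_j (X_j - \E[X]).
\end{equation*}

\begin{lemma}[weighted sums]
\label{l.ui}
Let $r \ge 2$ be an even integer, and let $\mathcal X$ be $r$-uniformly integrable. The family of all $S_u(X)$, with $X \in \mathcal X$ and $u$ a unit vector of any dimension, is also $r$-uniformly integrable.
\end{lemma}

\begin{proof}
We first check that, for every even $s \ge 2$ and $X \in L^s$,
\begin{equation}
\label{e.moment}
\|S_u(X)\|_s \le 2s \|X\|_s .
\end{equation}
Expand $\E[S_u(X)^s]$ as a sum over $(j_1, \ldots, j_s)$, and group the terms by the partition of $\{1, \ldots, s\}$ that records which indices coincide. There are at most $s^s$ partitions. A partition with a singleton contributes zero, by independence and centering. By H\"older's inequality, a partition with block sizes $b_1, \ldots, b_\ell \ge 2$ contributes at most
\begin{equation*}
\|X - \E[X]\|_s^s \, \prod_{h=1}^\ell \sum_j |u_j|^{b_h} \le (2\|X\|_s)^s.
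\end{equation*}
This proves \eqref{e.moment}.

Now let $X \in \mathcal X$ and $t > 0$. Truncating each copy of $X$, we split $S := S_u(X)$ into the sum of
\begin{equation*}
S' := S_u\big(X \1_{\{|X| \le t^{1/4}\}}\big) \qquad \text{and} \qquad S'' := S_u\big(X \1_{\{|X| > t^{1/4}\}}\big).
\end{equation*}
Since $|S| \le 2|S'|$ or $|S| \le 2|S''|$, we have $|S| \1_{\{|S| > t\}} \le 4t^{-1} |S'|^2 + 2|S''|$. Using \eqref{e.moment} with $s = 2r$ and with $s = r$, we get
\begin{align*}
\|S \1_{\{|S| > t\}}\|_r & \le 4t^{-1} \|S'\|_{2r}^2 + 2\|S''\|_r
\\
& \le 64 r^2 t^{-1/2} + 4r \|X \1_{\{|X| > t^{1/4}\}}\|_r .
\end{align*}
This bound does not involve $u$, and it tends to zero uniformly over $X \in \mathcal X$ as $t \to \infty$.
\end{proof}

Take $r = 2$ and $u = n^{-1/2}(1, \ldots, 1) \in \R^n$ in the lemma, and apply \eqref{e.markov} to the sums $S_u(X)$ with $t = \ep \sqrt n$. We obtain a law of large numbers: for every $2$-uniformly integrable family $\mathcal X$ and every $\ep > 0$,
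\begin{equation}
\label{e.lln}
\sup_{X \in \mathcal X} \P\bigg[ \Big| \frac 1 n \sum_{k=1}^n X_k - \E[X] \Big| > \ep \bigg] = o(1/n) \qquad (n \to \infty).
\end{equation}

The first part of the next proposition says that a random matrix stretches a given unit vector by about $\sqrt n$ and spreads it out. The second part gives the $\ell^1$ norm of the image of a vector that is already spread out.

\begin{proposition}[one matrix and one vector]
\label{p.one}
Fix $\ep \in (0,1)$ and a centered random variable $\xi$ with unit variance. Let $A \in \R^{m \times n}$ have i.i.d.\ entries distributed as $\xi$, and let $u \in \R^m$ be a deterministic unit vector. The following statements hold as $n \to \infty$, uniformly over $m$ and $u$.
\begin{enumerate}
\item If $\E[\xi^4] < +\infty$, then with probability $1 - o(1/n)$,
\begin{equation}
\label{e.l2}
\left| \frac{|uA|_2}{\sqrt n} - 1 \right| \le \ep \qquad \text{and} \qquad |uA|_\infty \le \ep |uA|_2 .
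\end{equation}
\item There exists $\delta \in (0,\ep]$, depending only on $\ep$ and the law of $\xi$, such that if $|u|_\infty \le \delta$, then with probability $1 - o(1/n)$,
\begin{equation}
\label{e.l1}
\left| \frac{|uA|_1}{n} - \sqrt{\frac 2 \pi} \right| \le \ep .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The $n$ coordinates of $uA$ are independent copies of $Y_u := S_u(\xi)$, and $\E[Y_u^2] = 1$.

(1) By Lemma~\ref{l.ui} with $\mathcal X = \{\xi\}$, the family $(Y_u)$ is $4$-uniformly integrable, so the family $(Y_u^2)$ is $2$-uniformly integrable. By \eqref{e.lln}, we have $\big| n^{-1}|uA|_2^2 - 1 \big| \le \ep$ with probability $1 - o(1/n)$. This gives the first inequality in \eqref{e.l2}, since $|a - 1| \le |a^2 - 1|$ for $a \ge 0$. The second one then follows from \eqref{e.markov} with $r = 4$, which yields
\begin{equation*}
\P\big[|uA|_\infty > \ep(1-\ep)\sqrt n\big] \le n \, \P\big[|Y_u| > \ep(1-\ep)\sqrt n\big] = o(1/n).
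\end{equation*}

(2) By Lemma~\ref{l.ui}, the family $(|Y_u|)$ is $2$-uniformly integrable. By \eqref{e.lln}, we have $\big| n^{-1}|uA|_1 - \E|Y_u| \big| \le \ep/2$ with probability $1 - o(1/n)$. It thus suffices to show that $\E|Y_u| \to \sqrt{2/\pi}$ along every sequence of unit vectors, of any dimensions, with $|u|_\infty \to 0$. The summands $u_j \xi_j$ of $Y_u$ are independent and centered, their variances add up to $1$, and for every $\eta > 0$,
\begin{equation*}
\sum_j \E\big[ (u_j \xi_j)^2 \1_{\{|u_j \xi_j| > \eta\}} \big] \le \E\big[ \xi^2 \1_{\{|\xi| > \eta / |u|_\infty\}} \big] \longrightarrow 0.
\end{equation*}
Under these conditions, Lindeberg's theorem \cite[Theorem~27.2]{billingsley} states that $Y_u$ converges in law to a standard Gaussian variable $\mathcal N$. Since $(Y_u)$ is bounded in $L^2$, it follows that $\E|Y_u| \to \E|\mathcal N| = \sqrt{2/\pi}$.
\end{proof}

\section{Products of several matrices}
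\label{s.product}

In this section we prove Theorem~\ref{t.main}, by following the direction of one row through the product.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Fix $\ep \in (0,1/2)$, and let $\delta \le \ep$ be given by Proposition~\ref{p.one}(2) for $\xi^{(p)}$. For a row index $i \le n_0$, set $u^{(0)} := e_i$ and
\begin{equation*}
u^{(q)} := \frac{u^{(q-1)} A^{(q)}}{|u^{(q-1)} A^{(q)}|_2} \qquad (1 \le q \le p-1),
\end{equation*}
with $u^{(q)} := e_1$ if the denominator vanishes. In either case we have $u^{(q-1)} A^{(q)} = |u^{(q-1)} A^{(q)}|_2 \, u^{(q)}$, and therefore
\begin{equation}
\label{e.factor}
\frac{|e_i P|_1}{n_p \sqrt{n_1 \cdots n_{p-1}}} = \Bigg( \prod_{q=1}^{p-1} \frac{|u^{(q-1)} A^{(q)}|_2}{\sqrt{n_q}} \Bigg) \, \frac{|u^{(p-1)} A^{(p)}|_1}{n_p}.
\end{equation}

The unit vector $u^{(q-1)}$ is independent of $A^{(q)}$, so Proposition~\ref{p.one} applies conditionally on it. Use part (1), with $\delta$ in place of $\ep$, for each $q \le p-1$. Outside an event of probability $o(1/N)$, the first $p-1$ factors in \eqref{e.factor} are then within $\ep$ of $1$, and $|u^{(p-1)}|_\infty \le \delta$. (The latter is where we use $p \ge 2$.) By part (2), the probability that $|u^{(p-1)}|_\infty \le \delta$ while the last factor is not within $\ep$ of $\sqrt{2/\pi}$ is also $o(1/N)$. Hence, with probability $1 - o(1/N)$, uniformly over $i$,
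\begin{equation*}
(1-\ep)^{p-1} \bigg( \sqrt{\frac 2 \pi} - \ep \bigg) \le \frac{|e_i P|_1}{n_p \sqrt{n_1 \cdots n_{p-1}}} \le (1+\ep)^{p-1} \bigg( \sqrt{\frac 2 \pi} + \ep \bigg).
\end{equation*}
There are $n_0 \le CN$ rows, so these inequalities hold for all of them at once with probability $1 - o(1)$. Since $\ep$ is arbitrarily small, the theorem follows from \eqref{e.norm}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{baum-katz}
L.~E. Baum and M.~Katz.
Convergence rates in the law of large numbers.
\emph{Trans. Amer. Math. Soc.}, 120:108--123, 1965.

\bibitem{billingsley}
P.~Billingsley.
\emph{Probability and Measure}.
Wiley, third edition, 1995.

\bibitem{chen-sen}
W.-K. Chen and A.~Sen.
Asymptotics of norms of random rectangular matrices.
arXiv:2612.41302.

\bibitem{cohen-newman}
J.~E. Cohen and C.~M. Newman.
The stability of large random matrices and their products.
\emph{Ann. Probab.}, 12(2):283--310, 1984.

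\bibitem{dirksen}
S.~Dirksen, P.~Finke, P.~Geuchen, D.~St\"oger, and F.~Voigtlaender.
Optimal estimates for the $\ell^p$-Lipschitz constants of deep random ReLU neural networks.
arXiv:2506.19695.

\bibitem{gut}
A.~Gut.
\emph{Probability: A Graduate Course}.
Springer, 2005.

\bibitem{hanin-nica}
B.~Hanin and M.~Nica.
Products of many large random matrices and gradients in deep neural networks.
arXiv:1812.05994.

\bibitem{latala}
R.~Lata{\l}a and M.~Strzelecka.
Operator $\ell_p \to \ell_q$ norms of random matrices with iid entries.
arXiv:2401.09814.

\bibitem{mourrat}
J.-C. Mourrat.
Operator $\ell^\infty \to \ell^\infty$ norm of products of random matrices with iid entries.
arXiv:2502.06711.

\end{thebibliography}

\end{document}
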